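\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\rad{\mathrm{rad}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\hHom{\widehat{\mathrm{Hom}}}
\def\hEnd{\widehat{\mathrm{End}}}
\def\RHom{\mathrm{RHom}}
\def\Ext{\mathrm{Ext}}
\def\md{\mathrm{mod}\,}
\def\smd{\underline{\mathrm{mod}}\,}
\def\op{\mathrm{op}}
\def\rep{\mathrm{rep}}
\def\Bi{\mathrm{Bi}}
\def\Hqe{\mathbf{Hodgcat}}
\def\Sdg{\mathbf{S}_{dg}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

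\title{\large\bf Morita theory of singular equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two finite dimensional algebras with separable semisimple quotients are shown to be singularly equivalent of Morita type with level if and only if their dg singularity categories are quasi-equivalent. Moreover, every singular equivalence between such algebras given by a complex of bimodules is of Morita type with level, with no hypothesis on the dual complex. Both results follow from a description of all quasi-functors between dg singularity categories by bimodules, which answers a question of Chen, Liu and Wang. We give applications to self-injective algebras, quadratic monomial algebras and homological properties.
\end{abstract}

\section{\large Introduction}

\indent\indent We work over a field $k$. Algebras, other than dg algebras, are finite dimensional and unital, and all functors are $k$-linear. The {\it singularity category} $D_{sg}(A)$ of an algebra $A$ is its bounded derived category modulo the perfect complexes \cite{Buch86}, and a triangle equivalence between two such categories is a {\it singular equivalence}. Forming the quotient at the dg level gives the {\it dg singularity category} $\Sdg(A)$. Homological properties are usually transferred along a special kind of singular equivalence, namely Wang's singular equivalences of Morita type with level \cite{Wang15}, which are given by pairs of bimodules. For derived categories it costs nothing to work with bimodules, since derived equivalent algebras are always related by a two-sided tilting complex \cite{Ric91}. As Han, Qin and Wang point out in \cite{HQW26}, no such standardization has been available for singularity categories. The aim of this paper is to provide one for all singular equivalences which lift to the dg level.

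Call a complex $X$ of $A$-$B$-bimodules {\it biperfect} if it is perfect over $A$ and over $B$; this is the condition for $X\otimes_B^L-$ to induce a functor $D_{sg}(B)\to D_{sg}(A)$. Suppose that this functor is an equivalence and that both semisimple quotients are separable. Extending a theorem of Rickard on self-injective algebras \cite{Ric98}, Dalezios \cite{Dal20} obtained a singular equivalence of Morita type with level when $A$ and $B$ are Gorenstein. Chen, Liu and Wang \cite[Section 4]{CLW20}, for bimodules, and Qin \cite[Theorem I]{Qin21}, for complexes, replaced the Gorenstein condition by the hypothesis that $\RHom_A(X,A)$ is perfect over $B$. All these proofs obtain the inverse from an adjoint functor, and adjoints also underlie the recent singular equivalences of $n$-adjoint type \cite{HQW26}. Our first theorem removes the hypothesis on $\RHom_A(X,A)$. It also shows that the complex $X$ need not be given in advance.

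\medskip

{\bf Theorem I.} (Theorem~\ref{thm-level}) {\it Let $A$ and $B$ be algebras whose semisimple quotients are separable over $k$. The following are equivalent:

{\rm (1)} $A$ and $B$ are singularly equivalent of Morita type with level;

{\rm (2)} $X\otimes_B^L-:D_{sg}(B)\to D_{sg}(A)$ is an equivalence for some biperfect complex $X$;

{\rm (3)} $\Sdg(A)$ and $\Sdg(B)$ are quasi-equivalent.

\noindent Every equivalence as in {\rm (2)} or {\rm (3)} is, up to a shift, induced by a pair of bimodules defining a singular equivalence of Morita type with level.}

\medskip

The omitted hypothesis is not automatic, and it cannot always be achieved by changing $X$ or by interchanging the algebras (Example~\ref{ex-dual}). Separability holds whenever $k$ is perfect. It cannot be dropped for either algebra (Example~\ref{ex-insep}), but there is an exact criterion for arbitrary algebras: a biperfect complex is of Morita type with level if and only if it induces a singular equivalence over the algebraic closure of $k$ (Theorem~\ref{thm-field}).

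Theorem I comes from a result on functors which need not be invertible. Chen, Liu and Wang \cite[Section 4]{CLW20} asked for a description of the morphisms between dg singularity categories in the homotopy category $\Hqe$ of dg categories. Write $\Bi(A,B)$ for the full subcategory of $D_{sg}(A\otimes_kB^{\op})$ formed by the biperfect complexes, and $\rep$ for the category of quasi-functors.

\medskip

{\bf Theorem II.} (Theorem~\ref{thm-rep}) {\it Let $A$ and $B$ be algebras with $B/\rad(B)$ separable over $k$. Then $X\mapsto X\otimes_B^L-$ defines a triangle equivalence
$$\Bi(A,B)\stackrel{\sim}{\longrightarrow}\rep(\Sdg(B),\Sdg(A)).$$
Hence the morphisms $\Sdg(B)\to\Sdg(A)$ in $\Hqe$ correspond bijectively to the isomorphism classes in $\Bi(A,B)$.}

\medskip

On the graded endomorphisms of the regular bimodule, Theorem II recovers Keller's theorem that the singular Hochschild cohomology of $A$ is the Hochschild cohomology of $\Sdg(A)$ \cite{Kel18}; Xi and Zhang \cite{XZ26} have lifted that isomorphism to the $B_\infty$-level for split algebras. Our proof of full faithfulness follows Keller in using the smoothness of the bounded derived category \cite{ELS20}. The main new point is density. The bounded derived category of $B$ is described by a dg tensor algebra $E$ with finitely many generators, all of degree one. A quasi-functor gives an action of $E$ on a projective resolution over $A$ which satisfies the Leibniz rule outside finitely many degrees. A brutal truncation removes these degrees, and Koszul duality turns the truncated complex into a complex of bimodules.

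Two consequences of Theorem I are as follows.

\medskip

{\bf Corollary I.} (Corollary~\ref{cor-selfinj}) {\it Two self-injective algebras with separable semisimple quotients are stably equivalent of Morita type if and only if their dg singularity categories are quasi-equivalent.}

\medskip

{\bf Corollary II.} (Corollary~\ref{cor-prop}) {\it Among algebras with separable semisimple quotient, $\Sdg(A)$ determines whether $A$ is syzygy-finite, whether it is Igusa-Todorov, whether injectives generate or projectives cogenerate for $A$, and whether its finitistic dimension is finite.}

\medskip

Chen, Liu and Wang also asked whether every triangle functor between singularity categories lifts to $\Hqe$. We do not settle this in general. We prove it, under separability, when the source is the singularity category of an algebra with radical square zero (Theorem~\ref{thm-rad}). It follows that every quadratic monomial algebra is singularly equivalent of Morita type with level to an algebra with radical square zero, which was obtained in \cite{CLW20} under additional conditions.

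Section 2 fixes notation and lists the known facts that we use. Theorem II is proved in Section 3. Section 4 contains Theorem I, its version without separability, and Corollary I. In Section 5 we treat algebras with radical square zero, deduce Corollary II, and end with an example.

\section{\large Definitions and conventions}

\indent\indent Modules are left modules, complexes are indexed cohomologically, and $\otimes$ means $\otimes_k$. We write $\md A$ for the category of finitely generated $A$-modules, $\smd A$ for its stable category modulo projectives, $\Omega$ for the syzygy functor, and $A^e=A\otimes A^{\op}$. An algebra $S$ is {\it separable} if there is an element $\sum s_i\otimes t_i\in S\otimes S$ with
\begin{equation}\label{eq-sep}
\sum s_it_i=1,\qquad \sum ss_i\otimes t_i=\sum s_i\otimes t_is\quad(s\in S).
\end{equation}
In this case all $S$-modules and all $S$-bimodules are projective. Essentially small categories are tacitly replaced by small ones.

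Let $\cP(A)$ be the dg category of bounded above complexes of finitely generated projective $A$-modules with bounded cohomology. Its morphism complexes are denoted by $\Hom_A(U,P)$, and we identify $H^0\cP(A)$ with $\cD^b(A)=\cD^b(\md A)$. The dg category $\Sdg(A)$ is the dg quotient \cite{Dri04} of $\cP(A)$ by the bounded complexes. It is pretriangulated, and $H^0\Sdg(A)=D_{sg}(A)$.

For a complex $P$, let $P^{>-n}$ be the subcomplex of terms of degree $>-n$, and put $P^{\le-n}=P/P^{>-n}$. For $U,P\in\cP(A)$ the maps $P\to P^{\le -n}$ are invertible in $D_{sg}(A)$, and
\begin{equation}\label{eq-colim}
\Hom_{D_{sg}(A)}(U,P)=\varinjlim_n\Hom_{\cD^b(A)}(U,P^{\le-n}).
\end{equation}
Two modules are isomorphic in $D_{sg}(A)$ if and only if their $r$-th syzygies are isomorphic in $\smd A$ for all large $r$. For these facts see \cite[Section 2]{CW23}. Furthermore, $D_{sg}(A)$ is idempotent complete \cite[Corollary 2.4]{Chen11}.

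A homogeneous morphism in $\cP(A)$ is {\it bounded} if only finitely many of its components are nonzero. These morphisms span a dg ideal. The factor category is the {\it Vogel dg category} $\cV(A)$, with morphism complexes
$$\hHom_A(U,P)=\varinjlim_n\Hom_A(U,P^{\le-n}).$$
The projection $q:\cP(A)\to\cV(A)$ induces a quasi-equivalence $\Sdg(A)\to\cV(A)$, see \cite[Section 4]{CW23}.

Let $\cC$ and $\cA$ be dg categories, with $\cA$ pretriangulated. We denote by $\cD(\cC,\cA)$ the derived category of dg bimodules $T=T(U,Q)$, contravariant in $U\in\cA$ and covariant in $Q\in\cC$. A dg algebra is regarded as a dg category with one object. A bimodule $T$ is a {\it quasi-functor} if each $T(-,Q)$ is quasi-isomorphic to a representable $\cA$-module. The quasi-functors form a full triangulated subcategory $\rep(\cC,\cA)$. The category $\Hqe$ is obtained from the category of small dg categories by inverting quasi-equivalences, and {\it quasi-equivalent} means isomorphic in $\Hqe$. We need three standard results; see also \cite{Kel06}.

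\medskip

(D1) The morphisms $\cC\to\cA$ in $\Hqe$ correspond bijectively to the isomorphism classes in $\rep(\cC,\cA)$. A dg functor $F$ corresponds to $\cA(-,F-)$ \cite{Toe07}.

(D2) For a full dg subcategory $\mathcal N\subseteq\cC$, restriction identifies $\rep(\cC/\mathcal N,\cA)$ with the full subcategory of those $T\in\rep(\cC,\cA)$ such that $T(-,Q)$ is acyclic for all $Q\in\mathcal N$ \cite[Theorem 1.6.2]{Dri04}.

(D3) Let $\cC$ be pretriangulated. If a dg functor $\cC'\to\cC$ induces quasi-isomorphisms on morphism complexes and its image generates $H^0\cC$ as a thick subcategory, then restriction $\cD(\cC,\cA)\to\cD(\cC',\cA)$ is an equivalence \cite{Kel94}.

\medskip

Accordingly, we identify $\rep(\Sdg(B),\Sdg(A))$ with the category of those $T\in\rep(\cP(B),\cV(A))$ for which $T(-,B)$ is acyclic.

Objects of $\cD^b(A\otimes B^{\op})$ will be represented by complexes in $\cP(A\otimes B^{\op})$, so that their tensor products are derived ones. Such a complex is {\it right perfect} if it is perfect over $B$. The category $\Bi(A,B)$ is the Verdier quotient of the biperfect complexes by the perfect complexes of bimodules. It is a thick subcategory of $D_{sg}(A\otimes B^{\op})$, hence idempotent complete. Tensoring a biperfect complex with a perfect complex of bimodules, on either side, gives a perfect complex of bimodules. So the derived tensor product induces bifunctors $\Bi(A,B)\times\Bi(B,C)\to\Bi(A,C)$.

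\begin{definition}[\cite{Wang15}]
A pair $({}_AM_B,{}_BN_A)$ of bimodules, each finitely generated and projective on either side, defines a {\it singular equivalence of Morita type with level} $l\ge0$ if
$$M\otimes_BN\cong\Omega^l_{A^e}(A)\ \mbox{ in }\smd A^e,\qquad N\otimes_AM\cong\Omega^l_{B^e}(B)\ \mbox{ in }\smd B^e.$$
For $l=0$ this is a {\it stable equivalence of Morita type}.
\end{definition}

We say that $X\in\Bi(A,B)$ is {\it of Morita type with level} if $X\cong M[m]$ in $\Bi(A,B)$ for such a pair $(M,N)$ and some integer $m$. We call $X$ {\it invertible} if there is $Y\in\Bi(B,A)$ with $X\otimes_B^LY\cong A$ in $\Bi(A,A)$ and $Y\otimes_A^LX\cong B$ in $\Bi(B,B)$.

\section{\large Quasi-functors induced by complexes}

\indent\indent In this section we determine all quasi-functors between two dg singularity categories. A right perfect complex $X\in\cP(A\otimes B^{\op})$ gives a dg functor $X\otimes_B-:\cP(B)\to\cP(A)$, and thus bimodules
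$$h_X(U,Q)=\Hom_A(U,X\otimes_BQ),\qquad \hat h_X(U,Q)=\hHom_A(U,X\otimes_BQ)$$
in $\rep(\cP(B),\cP(A))$ and $\rep(\cP(B),\cV(A))$, respectively. Both constructions are triangle functors of $X$. The module $\hat h_X(-,B)$ is acyclic if and only if $X$ is perfect over $A$. Also, $\hat h_X$ is acyclic for $X=A\otimes B$, because $A\otimes Q$ is perfect for all $Q\in\cP(B)$. Therefore $X\mapsto\hat h_X$ induces a triangle functor
$$\Phi:\Bi(A,B)\longrightarrow\rep(\Sdg(B),\Sdg(A)).$$

\begin{theorem}\label{thm-rep}
If $B/\rad(B)$ is separable over $k$, then $\Phi$ is an equivalence.
\end{theorem}

For the rest of the section we assume that $B/\rad(B)$ is separable. Put $\Lambda=B^{\op}$ and $J=\rad(\Lambda)$. By the Wedderburn--Malcev theorem, $\Lambda=S\oplus J$ for a separable subalgebra $S$. We regard $A$-$B$-bimodules as left $\Lambda\otimes A$-modules and left $B$-modules as right $\Lambda$-modules. Thus $X\otimes_BQ=Q\otimes_\Lambda X$, with the usual sign rule.

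We first recall the dual of the bar construction of $\Lambda$. This is classical Koszul duality, see \cite{Pos11}; in \cite{CW24} and its appendix by Keller and Y. Wang it is used to describe dg singularity categories. Write $J^{\otimes n}$ for the $n$-th tensor power over $S$, and let
$$E=\bigoplus_{n\ge0}E^n,\qquad E^n=\Hom_{S^{\op}}(J^{\otimes n},S).$$
For $w\in E^n$, $w'\in E^m$, $x\in J^{\otimes n}$ and $y\in J^{\otimes m}$, put $(w'w)(x\otimes y)=w'(w(x)y)$ and
$$(dw)(x_1\otimes\cdots\otimes x_{n+1})=\sum_{j=1}^n(-1)^{n+1-j}w(x_1\otimes\cdots\otimes x_jx_{j+1}\otimes\cdots\otimes x_{n+1}).$$
Then $E$ is a dg algebra with $E^0=S$ and $dS=0$. As a graded algebra it is the tensor algebra $T_S(V)$ of the finite dimensional $S$-bimodule $V=E^1$. Let $V_i=\{v\in V\mid v(J^{i+1})=0\}$. For $v\in V_i$ with $i\geq 1$, the map $dv$ factors through $J/J^i\otimes_SJ/J^i$. Hence
\begin{equation}\label{eq-filt}
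0=V_0\subseteq V_1\subseteq\cdots\subseteq V_r=V\ \mbox{ for some }r,\qquad dV_i\subseteq V_{i-1}V_{i-1}.
\end{equation}

Let $\sum a_i\otimes v_i\in J\otimes_SV\cong\End_{S^{\op}}(J)$ correspond to the identity. Thus $x=\sum a_iv_i(x)$ for $x\in J$, and $\sum a_i\otimes v_i$ commutes with $S$. Define a differential on $R=\Lambda\otimes_SE$ by
$$d(\lambda\otimes w)=\lambda\otimes dw+\sum_i\lambda a_i\otimes v_iw.$$
Its square is zero because $\sum_ia_i\otimes dv_i+\sum_{i,j}a_ia_j\otimes v_jv_i=0$. Indeed, as maps $J\otimes_SJ\to J$, the two sums send $x\otimes y$ to $-xy$ and $xy$. So $R$ is a dg $\Lambda$-$E$-bimodule, and
$$K=\Hom_\Lambda(R,\Lambda)$$
is a dg $E$-$\Lambda$-bimodule. We have $K^{-n}=J^{\otimes n}\otimes_S\Lambda$, where $x\otimes\lambda$ is the map $1\otimes w\mapsto w(x)\lambda$. Up to a sign depending only on $n$, the differential of $K$ is
$$x_1\otimes\cdots\otimes x_{n+1}\longmapsto\sum_{j=1}^n(-1)^jx_1\otimes\cdots\otimes x_jx_{j+1}\otimes\cdots\otimes x_{n+1}\qquad(x_{n+1}\in\Lambda).$$
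Thus $K\in\cP(B)$ is the normalized bar resolution of the right $\Lambda$-module $S=\Lambda/J$. Its augmentation $\epsilon:K\to S$ is $g\mapsto g(1\otimes1)+J$.

The following properties of $E$ are known; compare \cite{ELS20} for (2). We include the short proofs.

\begin{lemma}\label{lem-E}
{\rm (1)} The map $E\to\End_B(K)$ is a quasi-isomorphism. Hence $T\mapsto T(-,K)$ is an equivalence $\cD(\cP(B),\cA)\to\cD(E,\cA)$ for every $\cA$.

{\rm (2)} In the derived category of dg $E$-bimodules, $E$ lies in the thick subcategory generated by $E\otimes E$.

{\rm (3)} Let $\pi:\Gamma\to\Gamma'$ be a surjective quasi-isomorphism of dg algebras. Let $\rho:E\to\Gamma'$ and $\sigma:S\to\Gamma$ be morphisms of dg algebras with $\pi\sigma=\rho|_S$. Then $\sigma$ extends to a morphism of dg algebras $\tilde\rho:E\to\Gamma$ with $\pi\tilde\rho=\rho$.
\end{lemma}

\begin{proof}
(1) Compose with the quasi-isomorphism $\epsilon_*:\End_B(K)\to\Hom_B(K,S)$. The composite sends $w\in E^n$ to the map $x\otimes\lambda\mapsto\pm w(x)\lambda+J$, so it is bijective. Since $S$ generates $\cD^b(B)$ as a thick subcategory, (D3) applies.

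(2) The bimodule $E\otimes_SE$ is a direct summand of $E\otimes E$, as $S$ is separable. Let $I$ be the kernel of the multiplication $E\otimes_SE\to E$. The map $\partial:E\to I$, $w\mapsto w\otimes1-1\otimes w$, is a derivation commuting with $d$. Since $E=T_S(V)$, it induces an isomorphism $E\otimes_SV\otimes_SE\cong I$ of graded bimodules. By \eqref{eq-filt}, the $E\,\partial(V_i)E$ form a finite filtration of $I$ by dg subbimodules. The factors are $E\otimes_S(V_i/V_{i-1})\otimes_SE$, where $V_i/V_{i-1}$ has zero differential. As $V_i/V_{i-1}$ is a finitely generated projective $S$-bimodule, each factor is a summand of a finite sum of copies of $(E\otimes E)[-1]$.

(3) Suppose that $\tilde\rho$ has been defined on the dg subalgebra $T_S(V_{i-1})$, and write $V_i=V_{i-1}\oplus W$ as $S$-bimodules. Since $\pi$ is surjective with acyclic kernel, the $S$-bimodule map
$$\Gamma^1\longrightarrow\{(z,y)\in Z^2\Gamma\times\Gamma'^{\,1}\mid\pi z=dy\},\qquad\gamma\mapsto(d\gamma,\pi\gamma),$$
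is surjective. The map $w\mapsto(\tilde\rho(dw),\rho(w))$ on the projective bimodule $W$ therefore lifts to $\Gamma^1$. This lift extends $\tilde\rho$ to $T_S(V_i)$, and we conclude by induction.
\end{proof}

\begin{proposition}\label{prop-ff}
The functor $\Phi$ is fully faithful.
\end{proposition}

\begin{proof}
Let $X,Y\in\cP(A\otimes B^{\op})$ be biperfect. Then so are the truncations $Y_n=Y^{\le-n}$. Morphisms between dg bimodules are taken in their derived categories.

{\it Step 1. The map $\Hom_{\cD^b(A\otimes B^{\op})}(X,Y)\to\Hom(h_X,h_Y)$ is bijective.} Consider dg functors $W$ from $\cP(B)$ to complexes of arbitrary $A$-modules. The assignment $X\mapsto h_X$ makes sense for all complexes of bimodules, and it is the composite of
$$X\longmapsto X\otimes_B-\qquad\mbox{and}\qquad W\longmapsto\big((U,Q)\mapsto\Hom_A(U,WQ)\big).$$
Since $Q=\Hom_B(B,Q)$, the first functor is induction, left adjoint to $W\mapsto W(B)$, and the unit is invertible. Since $U=\Hom_A(A,U)$, the second is coinduction, right adjoint to $T\mapsto T(A,-)$, and the counit is invertible. All four functors preserve quasi-isomorphisms, because $U$ and $Q$ are bounded above complexes of projectives. So both adjunctions pass to the derived categories, where the two displayed functors are fully faithful.

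{\it Step 2. The object $h_X$ is compact in $\cD(\cP(B),\cP(A))$.} By Lemma~\ref{lem-E}(1), it suffices to prove that $H=h_X(-,K)$ is compact in $\cD(E,\cP(A))$. Apply $-\otimes_E^LH$ to Lemma~\ref{lem-E}(2). It follows that $H$ lies in the thick subcategory generated by $E\otimes\Hom_A(-,X\otimes_BK)$, with $E$ acting on the first factor. This bimodule is representable, hence compact.

{\it Step 3.} Let $q^*:\cD(\cP(B),\cV(A))\to\cD(\cP(B),\cP(A))$ be restriction along $q$, and let $p_X:h_X\to q^*\hat h_X$ be the projection. The left adjoint $q_!$ of $q^*$ is derived induction. It commutes with evaluation at any $Q\in\cP(B)$, and it sends $\Hom_A(-,P)$ to $\hHom_A(-,P)$. Thus the map $q_!h_X\to\hat h_X$ adjoint to $p_X$ is invertible, and we get bijections
\begin{equation}\label{eq-adj}
\Hom(\hat h_X,T)\stackrel{\sim}{\longrightarrow}\Hom(h_X,q^*T),\qquad f\mapsto q^*(f)\,p_X.
\end{equation}

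{\it Step 4. The maps $p_{Y_n}$ induce an isomorphism of dg bimodules $\varinjlim h_{Y_n}\to\varinjlim q^*\hat h_{Y_n}$.} Surjectivity is clear. A bounded morphism $U\to Y_n\otimes_BQ$ has its image in finitely many degrees. As $Q$ is bounded above, $Y_{n'}\otimes_BQ$ vanishes in these degrees for $n'\gg n$. So the morphism becomes zero in the colimit, which proves injectivity.

Now consider the square, commutative by the naturality of $p$,
$$\begin{array}{ccc}
\varinjlim\Hom_{\cD^b(A\otimes B^{\op})}(X,Y_n)&\longrightarrow&\varinjlim\Hom(\hat h_X,\hat h_{Y_n})\\[2pt]
\downarrow&&\downarrow\\[2pt]
\varinjlim\Hom(h_X,h_{Y_n})&\longrightarrow&\varinjlim\Hom(h_X,q^*\hat h_{Y_n}).
\end{array}$$
The vertical maps are bijective by Step 1 and \eqref{eq-adj}. The colimit of a sequence of dg modules is also its homotopy colimit, so $\Hom(h_X,-)$ commutes with it by Step 2. Hence the lower map is bijective by Step 4, and so is the upper one. The source of the upper map is $\Hom_{\Bi(A,B)}(X,Y)$ by \eqref{eq-colim}. Its target is $\Hom(\hat h_X,\hat h_Y)$, because all the maps $\hat h_Y\to\hat h_{Y_n}$ are invertible. Under these identifications it is the map induced by $\Phi$.
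\end{proof}

We turn to density. The first task is to make an action of $S$ strict.

\begin{lemma}\label{lem-S}
Let $U\in D_{sg}(A)$, and let $\sigma:S\to\End_{D_{sg}(A)}(U)$ be an algebra homomorphism. Then there are $P\in\cP(S\otimes A)$ and an isomorphism $P\cong U$ in $D_{sg}(A)$ commuting with the actions of $S$.
\end{lemma}

\begin{proof}
Right multiplication on $S$, together with $\sigma$, gives an algebra homomorphism
$$S^{\op}\otimes S\longrightarrow\End_{D_{sg}(S\otimes A)}(S\otimes U).$$
By \eqref{eq-sep}, $\sum s_i\otimes t_i$ is an idempotent of $S^{\op}\otimes S$. Let $e$ be its image. Since $D_{sg}(S\otimes A)$ is idempotent complete, $e$ splits through some $P\in\cP(S\otimes A)$. After restriction to $D_{sg}(A)$, the splitting maps commute with $S$, which acts on $S\otimes U$ by left multiplication.

In $D_{sg}(A)$ we also have $\iota=\sum s_i\otimes\sigma(t_i):U\to S\otimes U$ and the morphism $\mu:S\otimes U\to U$ which is $\sigma(s)$ on $s\otimes U$. By \eqref{eq-sep}, both commute with $S$, and $\mu\iota=1$, $\iota\mu=e$. Comparing the two splittings of $e$ gives the isomorphism.
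\end{proof}

The next proposition is the key step, in which the bimodule is constructed.

\begin{proposition}\label{prop-key}
Let $P\in\cP(S\otimes A)$, and let $\rho:E\to\hEnd_A(P)$ be a morphism of dg algebras extending the action of $S$. Then there are a right perfect complex $X\in\cP(A\otimes B^{\op})$ and a closed morphism $u:P\to X\otimes_BK$ of degree zero in $\cV(A)$, such that $u$ commutes with the actions of $E$ and is invertible in $D_{sg}(A)$.
\end{proposition}

\begin{proof}
As $V$ is a projective $S$-bimodule, $\rho|_V$ lifts to an $S$-bimodule map $V\to\End_A(P)^1$. This extends to a morphism of graded algebras $\tilde\rho:E\to\End_A(P)$ lifting $\rho$. For $v\in V$, the morphism
$$d_P\,\tilde\rho(v)+\tilde\rho(v)\,d_P-\tilde\rho(dv)$$
is bounded, since $\rho$ commutes with the differentials. Because $V$ is finite dimensional, there is one integer $n$ such that all these morphisms have image in $P^{>-n}$. Because $E$ lies in non-negative degrees, the subcomplex $P^{>-n}$ is stable under $\tilde\rho(E)$. So $E$ acts on $P'=P^{\le-n}$. Here the Leibniz rule holds for $S$ and $V$, and hence for all of $E$. Thus $P'$ is a dg $E\otimes A$-module. The projection $P\to P'$ is an isomorphism in $\cV(A)$ commuting with $E$.

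Put $X=R\otimes_EP'$. Explicitly, $X=\Lambda\otimes_SP'$ with
$$d(\lambda\otimes p)=\lambda\otimes dp+\sum_i\lambda a_i\otimes v_ip.$$
This is a bounded above complex of finitely generated projective $\Lambda\otimes A$-modules. Since $a_i\in J$, we have $S\otimes_\Lambda X=P'$ as complexes. Over $\Lambda$, the complex $X$ is homotopy equivalent to a minimal complex $X'$ of finitely generated projectives. The complex $S\otimes_\Lambda X'$ has zero differential and the same cohomology as $P'$. So it is bounded, and $X'$ is bounded by Nakayama's lemma. Therefore $X$ is right perfect, and in particular it has bounded cohomology.

The terms of $R$ are finitely generated projective over $\Lambda$ and vanish in negative degrees, while $X$ is bounded above. So the canonical map $K\otimes_\Lambda X\to\Hom_\Lambda(R,X)$ is an isomorphism of dg $E\otimes A$-modules. The unit of the tensor-Hom adjunction now gives a morphism of dg $E\otimes A$-modules
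$$\eta:P'\longrightarrow\Hom_\Lambda(R,R\otimes_EP')\cong K\otimes_\Lambda X.$$
The map $\epsilon\otimes1:K\otimes_\Lambda X\to S\otimes_\Lambda X=P'$ is a quasi-isomorphism. On $\Hom_\Lambda(R,X)$ it is evaluation at $1\otimes1$ followed by reduction modulo $J$. Hence $(\epsilon\otimes1)\eta=1$, and $\eta$ is a quasi-isomorphism. Take for $u$ the composite of $P\to P'$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rep}]
By Proposition~\ref{prop-ff}, only density remains. Let $T\in\rep(\cP(B),\cV(A))$ with $T(-,B)$ acyclic. Below, $\Hom$ and $\End$ without subscript denote morphism complexes of dg $\cV(A)$-modules. The module $G=T(-,K)$ comes with a morphism of dg algebras $E\to\End(G)$.

The module $G[1]$ is quasi-isomorphic to a representable one, and $S$ acts on the representing object in $D_{sg}(A)$. By Lemma~\ref{lem-S}, there is $P\in\cP(S\otimes A)$ such that $H=\hHom_A(-,P)$ is isomorphic to $G[1]$ in the derived category of $\cV(A)$, compatibly with $S$. As $H$ is representable, this isomorphism is the class of a cocycle $f\in\Hom(H,G)^1$. The class commutes with $S$, so replacing $f$ by $\sum s_ift_i$ does not change it. By \eqref{eq-sep} we may thus assume that $f$ itself commutes with $S$.

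Let $C=G\oplus H$ with differential $\left(\begin{smallmatrix}d&f\\0&d\end{smallmatrix}\right)$. Then $C$ is acyclic, and we have an exact sequence
\begin{equation}\label{eq-cone}
0\longrightarrow G\longrightarrow C\longrightarrow H\longrightarrow0.
\end{equation}
Let $\Gamma\subseteq\End(C)$ be the dg subalgebra of endomorphisms preserving $G$. The restriction map $\Gamma\to\End(G)$ is surjective. Its kernel $\Hom(H,C)\cong C(P)$ is acyclic. The diagonal action of $S$ on $C$ gives a morphism of dg algebras $S\to\Gamma$, because $f$ commutes with $S$. By Lemma~\ref{lem-E}(3), it extends to a lift $E\to\Gamma$ of $E\to\End(G)$.

Now \eqref{eq-cone} is an exact sequence of dg bimodules, in which $E$ acts on $G$ in the given way. Hence $H\cong G[1]$ in $\cD(E,\cV(A))$. By the Yoneda lemma, the action of $E$ on $H$ is a morphism of dg algebras $\rho:E\to\End(H)=\hEnd_A(P)$, and it extends the action of $S$. Proposition~\ref{prop-key} gives a right perfect complex $X$ with $H\cong\hat h_X(-,K)$ in $\cD(E,\cV(A))$. By Lemma~\ref{lem-E}(1), we get $T[1]\cong\hat h_X$. In particular $\hat h_X(-,B)$ is acyclic, so $X$ is perfect over $A$. Thus $X$ is biperfect and $T\cong\Phi(X[-1])$.
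\end{proof}

\section{\large Singular equivalences induced by complexes}

\indent\indent In this section we apply Theorem~\ref{thm-rep} to invertible quasi-functors. By (D1), we may view $\Phi(X)$ as a morphism $\Sdg(B)\to\Sdg(A)$ in $\Hqe$. By (D2), it is the unique morphism compatible with $X\otimes_B-:\cP(B)\to\cP(A)$ and the two quotient functors. Consequently
\begin{equation}\label{eq-comp}
\Phi(X\otimes_B^LY)=\Phi(X)\circ\Phi(Y),\qquad\Phi(A)=\mathrm{id}_{\Sdg(A)}
\end{equation}
in $\Hqe$, and $H^0\Phi(X)$ is the functor $X\otimes_B^L-:D_{sg}(B)\to D_{sg}(A)$.

\begin{theorem}\label{thm-level}
{\rm (Compare \cite[Theorem I]{Qin21})} Let $A$ and $B$ have separable semisimple quotients.

{\rm (1)} A biperfect complex $X$ of $A$-$B$-bimodules is of Morita type with level if and only if $X\otimes_B^L-:D_{sg}(B)\to D_{sg}(A)$ is an equivalence.

{\rm (2)} The isomorphisms $\Sdg(B)\to\Sdg(A)$ in $\Hqe$ are exactly the $\Phi(X)$ with $X$ of Morita type with level.

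\noindent In particular, the three conditions of Theorem I are equivalent.
\end{theorem}

The passage from invertible complexes to pairs of bimodules is the truncation argument of \cite{Wang15,Dal20,Qin21}. It needs no separability.

\begin{lemma}\label{lem-inv}
An object $X\in\Bi(A,B)$ is invertible if and only if it is of Morita type with level. If a bimodule $M$ is projective on both sides and invertible in $\Bi(A,B)$, then $M$ itself belongs to a pair defining a singular equivalence of Morita type with level.
\end{lemma}

\begin{proof}
If $(M,N)$ has level $l$, then $N[l-m]$ is an inverse of $M[m]$, because $\Omega^l\cong[-l]$ in a singularity category.

Conversely, let $Y$ be an inverse of $X$. For large $m\ge0$, the complex $X^{\le-m}$ is quasi-isomorphic to $M[m]$, where $M$ is the cokernel of $X^{-m-1}\to X^{-m}$. On each side $X$ is homotopy equivalent to a bounded complex of projectives, so $M$ is projective on both sides for large $m$. Thus $X\cong M[m]$ in $\Bi(A,B)$. If $X$ is already such a bimodule, we take $M=X$ and $m=0$ instead. In the same way $Y\cong N_0[n]$ with $n\ge0$ and $N_0$ projective on both sides. Then
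$$M\otimes_BN_0\cong\Omega_{A^e}^{m+n}(A)\mbox{ in }D_{sg}(A^e),\qquad N_0\otimes_AM\cong\Omega_{B^e}^{m+n}(B)\mbox{ in }D_{sg}(B^e).$$
For large $r$, the $r$-th syzygies of the two sides of each isomorphism are stably isomorphic. The functors $M\otimes_B-$ and $-\otimes_AM$ are exact on $B$-$A$-bimodules and preserve projective bimodules, so they commute with syzygies. Let $N$ be the $r$-th syzygy of the bimodule $N_0$. It is projective on both sides, and $(M,N)$ defines a singular equivalence of Morita type with level $m+n+r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-level}]
By Theorem~\ref{thm-rep} and (D1), every morphism $\Sdg(B)\to\Sdg(A)$ has the form $\Phi(X)$. A morphism in $\Hqe$ between pretriangulated dg categories is invertible if and only if it induces an equivalence on $H^0$. By Lemma~\ref{lem-inv}, both assertions therefore follow once we show that $X$ is invertible if and only if $\Phi(X)$ is.

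One direction is \eqref{eq-comp}. Suppose that $\Phi(X)$ is invertible. Since $A/\rad(A)$ is separable, Theorem~\ref{thm-rep} shows that its inverse is $\Phi(Y)$ for some $Y\in\Bi(B,A)$. By \eqref{eq-comp},
$$\Phi(X\otimes_B^LY)=\Phi(A),\qquad\Phi(Y\otimes_A^LX)=\Phi(B).$$
Applying Theorem~\ref{thm-rep} to $(A,A)$ and $(B,B)$, we obtain $X\otimes_B^LY\cong A$ and $Y\otimes_A^LX\cong B$.
\end{proof}

Separability of only one of the algebras is not enough; see also \cite[Example 6]{HQW26} for singular equivalences which are not of Morita type with level.

\begin{example}\label{ex-insep}
Let $A=k$ and let $B\neq k$ be a finite purely inseparable field extension. Both singularity categories vanish, so the zero complex induces an equivalence in either direction. The algebra $B^e$ is commutative, local and not a field, so its simple module $B$ has infinite projective dimension. But $N\otimes_kM$ is a projective $B^e$-module for any $M$ and $N$. Hence $A$ and $B$ are not singularly equivalent of Morita type with level.
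\end{example}

The following criterion holds for all algebras. For a field extension $k'$ of $k$ we write $(-)_{k'}=k'\otimes-$, and $\bar k$ denotes an algebraic closure.

\begin{theorem}\label{thm-field}
Let $A$ and $B$ be arbitrary algebras. A biperfect complex $X$ of $A$-$B$-bimodules is of Morita type with level if and only if $X_{\bar k}$ induces an equivalence $D_{sg}(B_{\bar k})\to D_{sg}(A_{\bar k})$.
\end{theorem}

\begin{proof}
Extension of scalars preserves invertibility, which gives the necessity. For the converse we may assume, after truncating and shifting, that $X$ is a bimodule projective on both sides. By Theorem~\ref{thm-level} over $\bar k$ and Lemma~\ref{lem-inv}, some pair $(X_{\bar k},N)$ defines a singular equivalence of Morita type with level. The two stable isomorphisms are isomorphisms of bimodules after adding finitely generated projective summands. These data and $N$ are given by finitely many matrices, so they are defined over a finite extension $k'$ of $k$. Thus $X_{k'}$ has an inverse $Y'$ over $k'$.

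For any algebra $C$ and $U,P\in\cP(C)$, formula \eqref{eq-colim} gives
$$k'\otimes\Hom_{D_{sg}(C)}(U,P)\cong\Hom_{D_{sg}(C_{k'})}(U_{k'},P_{k'}).$$
Since tensoring with $X_{k'}$ is an equivalence, it follows that
\begin{equation}\label{eq-ff}
X\otimes_B^L-:\Bi(B,C)\longrightarrow\Bi(A,C)
\end{equation}
is fully faithful for every $C$.

Restriction of scalars from $k'$ to $k$ preserves perfect complexes. So we may regard $Y'$ as an object of $\Bi(B,A)$, and then $X\otimes_B^LY'\cong A_{k'}\cong A^{\oplus[k':k]}$ in $\Bi(A,A)$. By \eqref{eq-ff} for $C=A$, the projection onto one copy of $A$ comes from an idempotent of $Y'$. Splitting it, we get $Y\in\Bi(B,A)$ with $X\otimes_B^LY\cong A$. Then $X\otimes_B^L(Y\otimes_A^LX)\cong X\otimes_B^LB$, and \eqref{eq-ff} for $C=B$ yields $Y\otimes_A^LX\cong B$. Now apply Lemma~\ref{lem-inv}.
\end{proof}

\begin{corollary}\label{cor-op}
Let $A$ and $B$ have separable semisimple quotients, and let $X\in\Bi(A,B)$. Then $X\otimes_B^L-:D_{sg}(B)\to D_{sg}(A)$ is an equivalence if and only if $-\otimes_A^LX:D_{sg}(A^{\op})\to D_{sg}(B^{\op})$ is. Moreover, $\Sdg(A)$ and $\Sdg(B)$ are quasi-equivalent if and only if $\Sdg(A^{\op})$ and $\Sdg(B^{\op})$ are.
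\end{corollary}

\begin{proof}
Invertibility is left-right symmetric, so this follows from Theorem~\ref{thm-level} and Lemma~\ref{lem-inv}.
\end{proof}

For a self-injective algebra $A$ we have $D_{sg}(A)=\smd A$ \cite{Buch86}. Rickard showed that, under separability, a stable equivalence between self-injective algebras is of Morita type if it is induced by an exact functor. It is in fact enough that it lifts to the dg level.

\begin{corollary}\label{cor-selfinj}
{\rm (Compare \cite[Theorem 3.2]{Ric98})} Let $A$ and $B$ be self-injective algebras with separable semisimple quotients. The isomorphisms $\Sdg(B)\to\Sdg(A)$ in $\Hqe$ are exactly the $\Phi(M)$, where $(M,N)$ defines a stable equivalence of Morita type.
\end{corollary}

\begin{proof}
Each such $\Phi(M)$ is invertible by \eqref{eq-comp}. Conversely, write a given isomorphism as $\Phi(X)$, where $X$ has an inverse $Y$. Tensor products of self-injective algebras are self-injective, so their singularity categories are their stable categories. Hence $X$ and $Y$ are isomorphic in $\Bi(A,B)$ and $\Bi(B,A)$ to bimodules $M$ and $N$. These have finite projective dimension on each side, so they are projective on each side. The isomorphisms $M\otimes_BN\cong A$ and $N\otimes_AM\cong B$ hold in $D_{sg}(A^e)=\smd A^e$ and $D_{sg}(B^e)=\smd B^e$.
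\end{proof}

\section{\large Radical square zero, homological properties and singular equivalences}

\indent\indent We first describe a class of algebras for which no dg lift has to be assumed.

\begin{theorem}\label{thm-rad}
Let $B$ be singularly equivalent to an algebra $B_0$ with radical square zero, where both have separable semisimple quotients. Then, for any algebra $A$, every triangle functor $F:D_{sg}(B)\to D_{sg}(A)$ is isomorphic to $X\otimes_B^L-$ for some biperfect complex $X$. If $F$ is an equivalence and $A/\rad(A)$ is separable, then $X$ is of Morita type with level.
\end{theorem}

\begin{proof}
The last assertion follows from the first and Theorem~\ref{thm-level}.

Assume first that $\rad(B)^2=0$, and use the notation of Section 3. The differential of $E$ is zero, so $E=\bigoplus_i\Hom_{\cD^b(B)}(K,K[i])$ by Lemma~\ref{lem-E}(1). Regard $F$ as a functor on $\cD^b(B)$. It gives a morphism of graded algebras
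$$E\longrightarrow\bigoplus_i\Hom_{D_{sg}(A)}(FK,FK[i]).$$
By Lemma~\ref{lem-S}, we may identify $FK$ with some $P\in\cP(S\otimes A)$, compatibly with $S$. The target is then $H^*\hEnd_A(P)$. Lift the $S$-bimodule map $V\to H^1\hEnd_A(P)$ to the cocycles. Since $E=T_S(V)$ has zero differential, the lift extends to a morphism of dg algebras $E\to\hEnd_A(P)$, which induces the above map on cohomology.

Proposition~\ref{prop-key} now gives a right perfect complex $X$. For the triangle functor $G=X\otimes_B^L-:\cD^b(B)\to D_{sg}(A)$, it also gives an isomorphism $FK\cong GK$ commuting with $E$. Let $\cU\subseteq\cD^b(B)$ be the full subcategory of summands of finite sums of shifts of $K$. Its objects are the finite sums of shifts of semisimple modules. The isomorphism $FK\cong GK$ extends to an isomorphism $\theta:F|_{\cU}\to G|_{\cU}$ compatible with the shift.

In the triangle
$$B\longrightarrow B/\rad(B)\stackrel{c}{\longrightarrow}\rad(B)[1]\longrightarrow B[1],$$
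the morphism $c$ belongs to $\cU$. As $F(c)$ is invertible, so is $G(c)$. Hence $G(B)=0$. Thus $X$ is biperfect, and $G$ is defined on $D_{sg}(B)$.

All minimal syzygies over $B$ are semisimple. So every object of $D_{sg}(B)$ is isomorphic to one in $\cU$. Also, if $U\in\cU$ is represented by a minimal complex of projectives, then $U^{\le-n}\in\cU$. By \eqref{eq-colim}, each morphism in $D_{sg}(B)$ between objects of $\cU$ is therefore of the form $t^{-1}g$, with $t$ and $g$ morphisms of $\cU$. So $\theta$ is natural for all these morphisms, and it extends to an isomorphism $F\cong G$ on $D_{sg}(B)$.

In general, choose a triangle equivalence $F_0:D_{sg}(B_0)\to D_{sg}(B)$. By the first case, $F_0$ and $FF_0$ are given by biperfect complexes $X_0$ and $X_1$. By Theorem~\ref{thm-level} and Lemma~\ref{lem-inv}, $X_0$ has an inverse $Y_0$. Then $F$ is given by $X_1\otimes_{B_0}^LY_0$.
\end{proof}

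A {\it quadratic monomial algebra} is a quotient $kQ/I$ of a path algebra by an admissible ideal generated by paths of length two. Chen \cite{Chen18} proved that it is singularly equivalent to the radical square zero algebra defined by its relation quiver. Both algebras have separable semisimple quotients, so Theorem~\ref{thm-rad} gives the following result.

\begin{corollary}
{\rm (Compare \cite[Sections 6 and 7]{CLW20})} Let $B$ be a quadratic monomial algebra, and let $A/\rad(A)$ be separable. If $A$ and $B$ are singularly equivalent, then they are singularly equivalent of Morita type with level. In particular, this holds when $A$ is the radical square zero algebra defined by the relation quiver of $B$.
\end{corollary}

Next we consider the homological properties studied in \cite{Qin21}, whose Section 2 contains the definitions. For the relation between the big finitistic dimension and the singularity category, see \cite{Kos26}.

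\begin{corollary}\label{cor-prop}
Let $A$ and $B$ have separable semisimple quotients and quasi-equivalent dg singularity categories. Then each of the following properties holds for $A$ if and only if it holds for $B$: being syzygy-finite, being Igusa-Todorov, generation by injectives, cogeneration by projectives, and finiteness of the finitistic dimension. The same is true for $A^{\op}$ and $B^{\op}$.
\end{corollary}

\begin{proof}
Singular equivalences of Morita type with level preserve the first four properties by \cite[Propositions 5.1 and 5.2]{Qin21}, and the last by \cite[Lemma 4.13]{Wang15}. Apply Theorem~\ref{thm-level} and Corollary~\ref{cor-op}.
\end{proof}

Finally, we show that the hypothesis removed in Theorem I cannot in general be restored by another choice of complex.

\begin{example}\label{ex-dual}
For an algebra $A$, let $\cG(A)\subseteq D_{sg}(A)$ be the thick subcategory of objects $Z$ such that $\RHom_A(Z,A)$ has bounded cohomology. Suppose that $X\in\Bi(A,B)$ induces a singular equivalence and that $\RHom_A(X,A)$ is perfect over $B$. The isomorphism
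$$\RHom_A(X\otimes_B^LZ,A)\cong\RHom_B(Z,\RHom_A(X,A))$$
shows that $X$ induces a fully faithful triangle functor $\cG(B)\to\cG(A)$.

Let $Q$ be the quiver with vertices $1,2$, a loop $x$ at $1$ and an arrow $a:1\to2$, with paths composed from right to left. For $n=2,3$ put
$$A_n=kQ/(x^n,ax),\qquad B_n=A_n/A_ne_2A_n=k[x]/(x^n).$$
The idempotent ideal $A_ne_2A_n\cong A_ne_2\otimes e_2A_n$ is a projective bimodule. So restriction and $B_n\otimes_{A_n}^L-$ are mutually inverse singular equivalences, see \cite{Chen14} and the proof of \cite[Theorem 3.6]{Qin21}. In particular, each object of $D_{sg}(A_n)$ is a sum of modules $M_j=k[x]/(x^j)$ with $0<j<n$. Over $A_n$ we have $\Omega M_j=M_{n-j}\oplus A_ne_2$, and $A_ne_2$ is simple projective. Hence $\Ext^i_{A_n}(M_j,A_n)\ne0$ for all $i\ge1$, and $\cG(A_n)=0$. On the other hand, $\cG(B_n)=\smd B_n$.

Now let $A=A_2\times B_3$ and $B=B_2\times A_3$. The biperfect $A$-$B$-bimodule $B_2\oplus B_3$ induces a singular equivalence. The category $\cG(B)=\smd B_2$ has one indecomposable object. The category $\cG(A)=\smd B_3$ has two, which are interchanged by the shift. So there is no fully faithful triangle functor between them in either direction. Thus no complex of $A$-$B$-bimodules or of $B$-$A$-bimodules satisfies the hypotheses of \cite[Theorem I]{Qin21}, although $A$ and $B$ are singularly equivalent of Morita type with level.
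\end{example}

\end{document}
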